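# Speed-Robust Scheduling for Arbitrary Objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** In speed-robust scheduling, jobs are packed into $M$ bags while the machines are unknown, and no bag may be split once the speeds of at most $M$ machines are revealed. Worst-case guarantees are known for a few individual objectives, chiefly makespan and total completion time. We treat arbitrary monotone objectives and allow release dates.

For an unknown number of identical machines, a constant speed-up lets bags match the unrestricted optimum for every monotone objective, even under precedence constraints. For norms of flow times there is a sharp threshold. Speed-up $(1+\sqrt2)/2+\varepsilon$ gives a robustness factor depending only on $\varepsilon$. With a speed-up below $(1+\sqrt2)/2$ and $M$ large, no factor is finite. For general speeds the threshold is $e/(e-1)$, but no constant speed-up removes the dependence on $M$. The optimal factor is $\Theta(M)$ just above the threshold and $M^{1/(\sigma-O(1))}$ at a large constant speed-up $\sigma$. Total weighted completion time, in contrast, admits a constant factor without speed-up. Our main tool is a labeling of the jobs that splits many unrelated schedules evenly, each at its own scale, with an error independent of the number of scales.

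## 1 Introduction

We consider jobs that must be bundled before it is known which machines will run them. Stein and Zhong [12] proposed this model for identical machines, and Eberle et al. [7] generalized it under the name *speed-robust scheduling*. Phase I divides the jobs among $M$ *bags*. An adversary then fixes either a number $m\le M$ of identical machines (*speeds in $\{0,1\}$*) or $M$ arbitrary speeds (*general speeds*). Phase II places each bag, undivided, on a machine. The result is compared with an optimal schedule that is not bound by the bags.

For makespan and arbitrary jobs, factors of $5/3+\varepsilon$ for identical machines [12] and $2-1/M$ for general speeds [7] are known. For infinitesimal jobs, called *sand*, the optimal factors tend to $(1+\sqrt2)/2$ and $e/(e-1)$, respectively [7, 12]. Stein and Zhong asked what happens when the objective also depends on the order of the jobs. Buchem, Megow, and Weber [4] took up this question for unweighted total completion time. They proved a tight factor of $13/12$ for identical machines and an upper bound of $25/16$ for general speeds.

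These analyses are tailored to their objectives. In [4], for example, one ordering of the jobs is optimal in every machine environment. With deadlines, release dates, or job-dependent costs, the optimal schedules for different environments may have little in common. It is then unclear whether one set of bags can serve them all. We show that it can for identical machines, whatever the objective, and we quantify how this fails for general speeds.

| | Speeds in $\{0,1\}$ | General speeds |
|---|---|---|
| Threshold speed-up for a finite factor | $\alpha_M\to(1+\sqrt2)/2$ | $\beta_M\to e/(e-1)$ |
| Factor at threshold $+\,\varepsilon$, for small $\varepsilon$ | $O(\varepsilon^{-7})$ | $\Theta_\varepsilon(M)$ |
| Factor at a large constant speed-up $\sigma$ | at most $1$ | $M^{1/(\sigma-O(1))}$ |
| Proved in | Theorems 1–3 | Theorems 4 and 5 |

**Table 1.** Bounds for arbitrary jobs. Upper bounds hold for every monotone norm of flow times, and lower bounds already for total flow time.

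### 1.1 Our results

An algorithm is *$\sigma$-speed $\rho$-robust* if, on machines that run $\sigma$ times faster, its cost is at most $\rho$ times the unrestricted optimum.

**Speeds in $\{0,1\}$.** Let $\alpha_M$ be the optimal makespan factor for sand. Given arbitrary schedules for $1,\dots,M$ machines, we construct bags that imitate them job by job. With speed-up $\alpha_M+\varepsilon$, every flow time grows by a factor depending only on $\varepsilon$ (Theorem 1). With any speed-up below $\alpha_M$, total flow time has no finite robustness factor (Theorem 2). Thus the sand constant is the exact threshold for arbitrary jobs and every $M$.

With speed-up 158, no job is delayed at all (Theorem 3). This covers every monotone objective, also with precedence constraints. For homogeneous functions of the completion times it gives a constant factor without speed-up.

**General speeds.** The threshold is again the sand constant, but above it the factor is polynomial in $M$. At a constant speed-up $\sigma$, it is $\Omega(M^{1/\lfloor\sigma\rfloor})$ for total flow time (Theorem 4). For $\sigma\ge21$, it is $O(M^{1/(\lfloor\sigma\rfloor-20)}\log M)$ for every monotone norm of flow times (Theorem 5). A speed-up of $\Theta(\log M/\log\log M)$ is necessary and sufficient for a polylogarithmic factor. Without release dates, total weighted completion time has a constant factor at the original speeds (Theorem 6).

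Apart from the thresholds, our constants are large. We do not narrow the numerical gaps left in [4, 7, 12].

### 1.2 Further related work

Speed augmentation is due to Kalyanasundaram and Pruhs [9]. For a known number of identical machines, Avrahami and Azar [1] and Chekuri et al. [5] obtain flow-time guarantees by balancing each size class separately. Megow and Zondervan [10] show that speed 2 removes migration from a given schedule while preserving all time windows, and that this is asymptotically optimal. Theorem 3 can be read as a version of this statement in which one partition serves all machine counts.

Bansal, Rohwedder, and Svensson [2] relate flow time to discrepancy. Our labeling combines the slot rounding of Shmoys and Tardos [11], the Beck–Fiala argument [3], and recursive halving as in multicolor discrepancy [6]. The additional idea is to give the schedules geometrically growing error allowances, so that the final error does not depend on $M$.

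## 2 Preliminaries

This section fixes the model and states the tools shared by both machine settings.

**Problem definition.** Each job $j\in J$ has a size $p_j>0$ and a release date $r_j\ge0$, both known in Phase I. We write $p(A)=\sum_{j\in A}p_j$. The adversary reveals a nonzero speed vector $s\in\mathbb R_{\ge0}^M$ with total speed $S=\sum_i s_i$.

Except in Section 4.3, schedules may preempt jobs. The algorithm processes each job on the machine of its bag. The unrestricted optimum may also migrate jobs, but runs each job on at most one machine at a time. As in [7], we do not restrict running times.

**Objectives.** The flow time of a job with completion time $C_j$ is $F_j=C_j-r_j$. An objective is *monotone* if it is non-decreasing in every $F_j$. It is part of the instance, and we assume that its minimum $\mathrm{OPT}(s)$ is attained, as it is for norms. Monotone norms of $F$ include total weighted flow time, maximum flow time, and all weighted $\ell_q$ norms.

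**Sand.** We use the following results on makespan.

**Fact 1** ([7, Section 2], [12]). *Let*
$$\alpha_M=\max_{t\in\mathbb Z,\ 0\le t\le M/2}\Big(\frac t{M-t}+\frac{M-2t}M\Big)^{-1},\qquad \beta_M=\frac1{1-(1-1/M)^M}.$$
*These values are at most $(1+\sqrt2)/2$ and $e/(e-1)$, respectively, and converge to these bounds. Let $c=\alpha_M$ for speeds in $\{0,1\}$ and $c=\beta_M$ for general speeds.*

1. *There are $M$ bag volumes of sum one that, for every $s$, can be assigned so that each machine $i$ receives at most $cs_i/S$.*
2. *For any $M$ volumes of sum one there is an $s$, from a fixed list of $M$ vectors, for which every assignment gives some machine with $s_i>0$ at least $cs_i/S$.*

For $0<\varepsilon\le1/4$, take the volumes in part 1, delete those below $\varepsilon/M$, and rescale the rest to sum to one. Each grows by a factor of at most $1+2\varepsilon$. The *sand intervals* partition $[0,1)$ into consecutive intervals of these lengths.

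**Windows.** Suppose each job in $A$ has a time window $W_j$. The *load* of $A$ is the supremum of $p(\{j\in A:W_j\subseteq I\})/|I|$ over time intervals $I$. It is subadditive in $A$.

**Lemma 1.** *(a) A machine of speed $z$ can process $A$ within its windows if and only if the load is at most $z$. (b) Dividing all window lengths by $c\ge1$, with left endpoints fixed, multiplies the load by at most $c$.*

*Proof.* Part (a) is Horn's theorem [8]. For (b), if a shortened window lies in $[a,a+x]$, then the original window lies in $[a,a+cx]$. ∎

**Splitting many schedules at once.** A *cell of depth $d$* is an interval $[i2^{-d},(i+1)2^{-d})\subseteq[0,1)$ with $i$ an integer. A *request* consists of a set $A\subseteq J$, a schedule of $A$ on arbitrary machines, and an integer depth $d\ge0$. For a request and a time interval $I$, let $v(I)$ be the work its schedule performs during $I$. Let $A(I,q)$ be the set of jobs of size at most $q$ that it processes entirely during $I$.

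**Lemma 2.** *Let $0<\varepsilon\le1$ and $t\ge1$. Consider finitely many requests such that each job belongs to at most $t$ requests of each depth. There are labels $x_j\in[0,1)$ such that, for every request of depth $d$, every cell $X$ of depth $d$, every time interval $I$, and every $q>0$,*
$$p(\{j\in A(I,q):x_j\in X\})\le(1+\varepsilon)^2\,2^{-d}v(I)+150\,tq/\varepsilon^2 .$$

The proof is in Appendix A. The error term does not depend on how many depths occur.

## 3 Speeds in $\{0,1\}$

For each $m\in[M]$, fix an arbitrary schedule $\Sigma_m$ on $m$ unit-speed machines. When $m$ machines are revealed, we imitate $\Sigma_{m'}$ for some $m'\ge m$. If the given schedules are optimal, this loses nothing, since additional machines cannot increase the optimum. We write $a_j$ and $C_j$ for the start and completion time of $j$ in $\Sigma_{m'}$.

### 3.1 Flow time: a sharp threshold at the sand constant

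Each bag will consist of the jobs whose labels lie in one sand interval.

**Theorem 1.** *Let $0<\varepsilon\le1/4$ and $\Lambda=5400\,\varepsilon^{-7}$. There is a partition into $M$ bags with the following property. For every $m\in[M]$, there are $m'\ge m$ and a schedule of the bags on $m$ machines of speed $\alpha_M+20\varepsilon$ that processes every job $j$ within $[a_j,\ a_j+\Lambda(C_j-a_j)]$.*

*Proof.* Write $\alpha=\alpha_M$, and note that $\alpha+7\varepsilon\le3$.

*Phase I.* Let $\mathcal M$ be the set of numbers $\min\{M,\lfloor(1+\varepsilon)^i\rfloor\}$ for integers $i\ge0$. For each $m'\in\mathcal M$, make $\Sigma_{m'}$ a request of depth $\lceil\log_2(m'/\varepsilon^3)\rceil$.

The values $m'$ of one depth lie in an interval $(y/2,y]$. Apart from $M$, they arise from powers $(1+\varepsilon)^i\in(y/2,2y)$. Since $(1+\varepsilon)^{2/\varepsilon}\ge4$, there are at most $2/\varepsilon+2\le3/\varepsilon$ of them. Apply Lemma 2 with $t=3/\varepsilon$, and form one bag for each sand interval. These intervals have lengths in $[\varepsilon/M,2/M]$, by Fact 1 with $m=M$.

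*Phase II.* If $m\ge\varepsilon M$, use the assignment from Fact 1. Each machine receives total length at most $(1+2\varepsilon)\alpha/m\le2/m$, and hence at most $2/\varepsilon^2$ intervals.

If $m<\varepsilon M$, machine $i$ receives the intervals whose left endpoints lie in $[(i-1)/m,i/m)$. Their union is one interval of length at most $1/m+2/M\le(1+2\varepsilon)/m$.

In both cases, the labels on a machine lie in at most $2/\varepsilon^2$ intervals of total length at most $(\alpha+3\varepsilon)/m$.

*Analysis.* Choose $m'\in\mathcal M$ with $m\le m'\le(1+\varepsilon)m$, and let $d$ be its depth. Then $m/\varepsilon^3\le2^d\le4m/\varepsilon^3$. An interval of length $x$ meets at most $2^dx+2$ cells of depth $d$. The number of cells containing the labels on one machine is therefore at most
$$2^d\,\frac{\alpha+3\varepsilon}m+\frac4{\varepsilon^2}\le2^d\,\frac{\alpha+7\varepsilon}m\le\frac{12}{\varepsilon^3}.$$

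Give each job the window in the statement. Since $p_j\le C_j-a_j$, a job whose window lies in $I$ belongs to $J(I,|I|/\Lambda)$. Moreover, $v(I)\le(1+\varepsilon)m|I|$. Summing Lemma 2 over the cells bounds the load of the machine by
$$(1+\varepsilon)^3(\alpha+7\varepsilon)+\frac{12}{\varepsilon^3}\cdot\frac{450}{\varepsilon^3\Lambda}\le(1+4\varepsilon)(\alpha+7\varepsilon)+\varepsilon\le\alpha+20\varepsilon .$$
Lemma 1(a) completes the proof. ∎

As $a_j\ge r_j$, every flow time is at most $\Lambda$ times its value in $\Sigma_{m'}$. Choosing optimal schedules gives the following.

**Corollary 1.** *For speeds in $\{0,1\}$, every monotone norm of flow times admits an $(\alpha_M+\varepsilon)$-speed $O(\varepsilon^{-7})$-robust algorithm, for $0<\varepsilon\le1$.*

For the lower bound, we nest bursts of arrivals so that every machine count is critical on its own time scale.

**Theorem 2.** *For speeds in $\{0,1\}$, every $M$, and every $\sigma<\alpha_M$, no $\sigma$-speed algorithm has a finite robustness factor for total flow time, even for unit-size jobs.*

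*Proof.* Let $N$ be a large integer and $n_m=N^{M-m+1}$ for $m\in[M+1]$. There are $n=n_1$ unit jobs, indexed by $y\in\{0,\dots,N-1\}^M$. Job $y$ is released at $\sum_{l=1}^M y_ln_{l+1}/l$.

An *$m$-block* consists of the $n_m$ jobs with given $y_1,\dots,y_{m-1}$. Its *start* is its earliest release date, and all its jobs are released within $n_m/m$ of the start. If two $(m+1)$-blocks first differ in coordinate $l\le m$, their starts differ by at least
$$\frac1l\Big(n_{l+1}-\sum_{i=l+1}^m(N-1)n_{i+1}\Big)=\frac{n_{m+1}}l\ge\frac{n_{m+1}}m .$$

To bound the optimum on $m$ machines, consider an $(m+1)$-block with start $T$. Begin its jobs at the times $T+(n_{m+1}+i)/m$ for $0\le i<n_{m+1}$. Over all blocks, these times are at least $1/m$ apart, so assigning the jobs cyclically is feasible. The total flow time is at most $3n\,n_{m+1}$.

Now fix any bags. By Fact 1, there is an $m$ for which every assignment gives some machine at least $\alpha_Mn/m$ jobs. Choose $\delta>0$ with $\eta:=\alpha_M-\sigma(1+\delta)>0$. Within time $(1+\delta)n_m/m$ of the start of an $m$-block, this machine completes at most $\sigma(1+\delta)n_m/m$ of the block's jobs. Its other jobs from that block have flow time at least $\delta n_m/m$.

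Summing over the $n/n_m$ blocks gives at least $\eta n/m$ such jobs. The ratio is therefore at least $\eta\delta N/(3M^2)$, which is unbounded in $N$. ∎

### 3.2 Every objective: constant speed matches the optimum

**Theorem 3.** *There is a partition into $M$ bags such that, for every $m\in[M]$, there are $m'\ge m$ and a schedule of the bags on $m$ machines of speed 158 that processes every job $j$ within $[a_j,C_j]$. Consequently, even with release dates and precedence constraints:*

1. *every monotone objective admits a 158-speed 1-robust algorithm;*
2. *every monotone function of the completion times that is homogeneous of degree one admits a 158-robust algorithm without speed-up.*

*Proof.* For $d=0,\dots,\lfloor\log_2M\rfloor$, make $\Sigma_{\min\{M,2^{d+1}\}}$ a request of depth $d$. Apply Lemma 2 with $\varepsilon=t=1$, and form one bag for each cell of the largest depth.

Given $m$, let $d=\lfloor\log_2m\rfloor$ and $m'=\min\{M,2^{d+1}\}$. Give each cell of depth $d$ its own machine. For the windows $[a_j,C_j]$, Lemma 2 with $q=|I|$ bounds each load by $4\cdot2^{-d}m'+150\le158$. Lemma 1(a) provides the schedule.

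Any schedule within these windows respects the release dates and precedence constraints that $\Sigma_{m'}$ respects. This proves part 1. Stretching time by the factor 158 gives a feasible unit-speed schedule and proves part 2. ∎

Without release dates and precedence constraints, no preemption is needed: each machine runs its jobs in order of $C_j$.

## 4 General Speeds

A job may now need a fast machine in addition to a fair share of the total speed. We show that this has a polynomial price and determine its exponent asymptotically. Full proofs for this section are in Appendix B.

### 4.1 No constant speed-up suffices

**Theorem 4.** *Consider total flow time with general speeds and $M\ge2$.*

*(a) For $\sigma<\beta_M$, no $\sigma$-speed algorithm has a finite robustness factor.*

*(b) Let $k\ge1$ be an integer, $0<\theta\le1$, and $1\le\sigma\le k+1-\theta$. Every $\sigma$-speed algorithm has robustness factor at least $\theta^2(M-1)^{1/k}/(1600k^6)$.*

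*Proof (sketch).* For (b), we release $k+1$ streams with increasing rates and decreasing volumes. Equal speeds force each stream to occupy about $M/\sigma$ bags. When only one machine is fast, an earlier stream must use it, while a later stream would overload it. Hence the streams need almost disjoint sets of bags, and there are not enough bags. ∎

### 4.2 Separating jobs by urgency: a matching upper bound

**Theorem 5.** *For general speeds and $M\ge2$, every monotone norm of flow times admits*

*(a) a $(\beta_M+\varepsilon)$-speed $O(M/\varepsilon^5)$-robust algorithm for $0<\varepsilon\le1$, and*

*(b) a $(k+20)$-speed $O(k^9M^{1/k}\log M)$-robust algorithm for every integer $1\le k\le\sqrt M$.*

*Proof (sketch).* For (b), we divide the jobs into $k$ types and reserve $\lfloor M/k\rfloor$ bags for each. Each type can afford machines that are slower by a factor $M^{1/k}$ than the previous type can. We replace the infinitely many optimal schedules by single-machine schedules, at most $k$ per scale, and split them with Lemma 2. Only types that are spread over all machines pay a factor of about $k$ in speed for having few bags. They imitate a common schedule, so they pay it only once. ∎

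For $k=\lceil\log M/\log\log M\rceil$, the factor in (b) is polylogarithmic. Theorem 4(b) with $k=\lceil\sigma\rceil$ and $\theta=1$ shows that a polylogarithmic factor requires a speed-up of this order.

### 4.3 Total weighted completion time

Finally, we add weights $w_j>0$ to the model of [4]. Here all release dates are zero, and both the algorithm and the optimum are non-preemptive.

Phase I groups the jobs by $w_j/p_j$, rounded up to a power of two. Each group is distributed by the cyclic rule of [4]: its jobs, from largest to smallest, go to bags $1,2,\dots,M,1,2,\dots$. In Phase II, each available machine $i$ offers *slots* of values $1/s_i,2/s_i,\dots$. Bag $r$ goes to the machine of the $r$-th smallest slot, and each machine orders its jobs by non-increasing $w_j/p_j$.

**Theorem 6.** *For general speeds, this algorithm is $O(1)$-robust for total weighted completion time, without speed-up.*

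# Appendices

## A Splitting many schedules (Lemma 2)

Let $K=\lceil12t/\varepsilon\rceil$ and $\kappa=K+12t$. Then $\kappa\le(1+\varepsilon)K$ and $\kappa\le25t/\varepsilon$.

**Batches.** Fix a request of depth $d$, and put $N=2^dK$. For $c\in\mathbb Z$, class $c$ consists of its jobs with $(1+\varepsilon)^{c-1}<p_j\le(1+\varepsilon)^c$. Let $\mu_j(I)$ be the fraction of job $j$ processed during $I$, and let $\mu^c$ be the sum of the $\mu_j$ over class $c$.

Cut the time axis into consecutive periods of $\mu^c$-mass exactly $N$, except that the last may have less. The values $\mu_j$ assign the jobs of the class fractionally to the periods. By integrality of bipartite flows, each job can be assigned to one period in which it is processed, with at most $N$ jobs per period. The jobs assigned to one period form a *batch*.

Among the periods meeting an interval $I$, all but the first and last lie in $I$ and have mass $N$. Hence the class-$c$ jobs processed entirely during $I$ belong to at most $\mu^c(I)/N+2$ batches.

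**Labels.** We choose the binary digits of all labels in rounds $e=1,2,\dots$, up to the largest depth, and set the remaining digits to zero. In round $e$, consider each request of depth $d\ge e$, and divide each of its batches according to the first $e-1$ digits. Give each resulting set $T$ the allowance
$$D_T=3t\,(3/2)^{d-e}.$$
A job lies in at most $t$ such sets for each $d\ge e$. Thus $\sum_{T\ni j}1/D_T\le\frac13\sum_{i\ge0}(2/3)^i=1$.

We find signs $\chi_j=\pm1$ with $|\sum_{j\in T}\chi_j|\le2D_T$ by the Beck–Fiala argument. Start from $\chi=0$. A job is *floating* if $|\chi_j|<1$, and $T$ is *active* if it contains more than $D_T$ floating jobs. Let $U\ne\emptyset$ be the set of floating jobs. Each active set has $|T\cap U|/D_T>1$, and these ratios sum to at most $|U|$. So there are fewer than $|U|$ active sets.

We can therefore move the floating coordinates along a line that keeps the sums of all active sets at zero, until another coordinate reaches $\pm1$. Repeat until no job is floating. Once a set is inactive, its sum changes by at most $2D_T$ in total.

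Use the signs as the $e$-th digits. Each of the two parts of $T$ then has at most $|T|/2+D_T$ jobs. After $d$ rounds, the number of jobs of a depth-$d$ batch in one cell of depth $d$ is at most
$$2^{-d}N+\sum_{e=1}^d2^{-(d-e)}\,3t\,(3/2)^{d-e}\le K+12t=\kappa .$$

**Volumes.** Only classes with $(1+\varepsilon)^{c-1}<q$ meet $A(I,q)$. Over these classes,
$$\sum_c\min\{q,(1+\varepsilon)^c\}\le q+\frac{(1+\varepsilon)q}\varepsilon\le\frac{3q}\varepsilon,\qquad\sum_c(1+\varepsilon)^c\mu^c(I)\le(1+\varepsilon)v(I).$$
The volume in the lemma is therefore at most
$$\kappa\Big(\frac{(1+\varepsilon)v(I)}N+\frac{6q}\varepsilon\Big)\le(1+\varepsilon)^22^{-d}v(I)+\frac{150\,tq}{\varepsilon^2}.\qquad∎$$

## B Proofs for general speeds (Section 4)

### B.1 Lower bounds (Theorem 4)

**Part (a).** Release $n$ unit jobs at times $0,\dots,n-1$, where $M$ divides $n$. Given the bags, take $s$ from Fact 1, normalized to $S=1$.

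The optimum can process each group of $M$ consecutive jobs in $M$ time units, with each job spending one time unit on each machine. Its cost is therefore at most $2Mn$.

The algorithm gives some available machine $i$ at least $\beta_Ms_in$ jobs. Fix $\delta>0$ with $\sigma(1+\delta)<\beta_M$. At least $(\beta_M-\sigma(1+\delta))s_in$ of these jobs are unfinished at time $(1+\delta)n$, and each has flow time at least $\delta n$. Since $s$ comes from a fixed finite list, the cost is $\Omega(n^2)$, and the ratio is unbounded.

**Part (b).** Set
$$H=\frac{40k^3}\theta,\qquad\eta=\frac{8k}H=\frac\theta{5k^2},\qquad R=\frac{(M-1)^{1/k}}H .$$
The claimed bound is $\rho_0=R/H$, and $\sigma\le2k$. If $R<2$, then $\rho_0<1/\sigma$, and a single job proves the claim. Assume $R\ge2$.

*Instance.* Stream $j\in\{0,\dots,k\}$ has $n_j$ equal jobs of total size $R^{-j}$. They are released at spacing $T_j/n_j$, where $T_j=(RH)^{-j}$, so work arrives at rate $H^j$. Let $c=\min\{\theta/(4M),\theta/(4\sigma),\eta/2\}$ and $n_{k+1}=0$. Choose $n_k\le\dots\le n_0$ successively so that
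$$c^2n_jT_j>\rho_0(k+4)(M+n_{j+1}).\tag{1}$$
Separate the streams by gaps so long that they do not interact in the schedules below.

*Speed vectors.* In $E_i$, for $0\le i\le k$, all machines have speed $H^i/M$. Assign the jobs cyclically. A stream $j\le i$ incurs no waiting and costs at most $M$. A stream $j>i$ costs at most $n_j+M$, since each machine needs time at most $1+M/n_j$ for its share. Hence
$$\mathrm{OPT}(E_i)\le(k+1)(M+n_{i+1}).$$

In $U_i$, for $0\le i<k$, one fast machine has speed $H^i$ and the others have speed $H^k/(M-1)=R^{-k}$. Put the streams $j\le i$ on the fast machine and the rest cyclically on the slow machines. No job waits, so
$$\mathrm{OPT}(U_i)\le\sum_{j\le i}R^{-j}+\sum_{j>i}R^{k-j}\le4R^{k-i-1}\le4M .$$

Suppose an algorithm has factor less than $\rho_0$. Call stream $j$ *overloaded* if at least $cn_j$ of its jobs have flow time at least $cT_j$. By (1), stream $j$ is not overloaded under $E_j$ or under any $U_i$. Let $P_i$ be the set of bags on the fast machine under $U_i$. We make three observations.

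1. *No bag holds more than a fraction $(\sigma+\theta/2)/M$ of stream $j$.* Under $E_j$, a machine completes at most a fraction $(\sigma+\theta/4)/M$ of the stream within time $(1+\theta/(4\sigma))T_j$ of its start. A larger bag would therefore overload it.
2. *The bags in $P_i$ hold at most a fraction $\eta$ of each stream $j>i$.* Within time $2T_j$, the fast machine completes at most a fraction $2\sigma/H\le\eta/2$ of the stream. A larger share would overload it.
3. *The bags in $P_i$ hold at least a fraction $1-\eta$ of stream $i$.* Otherwise the slow machines contribute at least $\eta R^{k-i}/\sigma$, and the ratio is at least $\eta R/(4\sigma)\ge\rho_0$.

Let $P_k$ be the set of all bags. The $k+1$ sets $P_j\setminus(P_0\cup\dots\cup P_{j-1})$ are disjoint. By observations 2 and 3, the $j$-th set holds at least a fraction $1-k\eta$ of stream $j$. Observation 1 now gives
$$(k+1)(1-k\eta)\le\sigma+\theta/2\le k+1-\theta/2 .$$
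This contradicts $k(k+1)\eta\le2\theta/5$. ∎

### B.2 Upper bounds (Theorem 5)

There are finitely many partitions into bags. If each failed for some speed vector, then finitely many vectors would defeat them all. It therefore suffices to find good bags for an arbitrary *finite* family of speed vectors.

Scale the norm so that the size vector has $\|p\|=1$, and write $p|_A$ for its restriction to $A$. For a speed vector with $s_1\ge\dots\ge s_M$, let $F^*$ be an optimal flow-time vector, and put $u=1/\mathrm{OPT}(s)$. Since $F^*\ge p/s_1$, we have $s_1\ge u$.

A *plan* of speed $z$ and level $\ell$ is a set $A\subseteq J$ with a schedule of $A$ on one machine of speed $z$ whose flow-time vector satisfies $\|F\|\le2^\ell/z$. Here $F$ is zero outside $A$. By Lemma 1(a), applied to the windows $[r_j,r_j+F_j^*]$, every $s$ yields a *full plan* with $A=J$, speed $S$, and level $\lceil\log_2(S/u)\rceil\ge0$.

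The next lemma allows a slow plan to stand in for faster plans of the same level.

**Lemma 3.** *Consider a plan of speed $z_0$ with flow times $F$, and disjoint subsets $A_1,\dots,A_g$ of its jobs. Suppose that the restriction of the plan to $A_h$ is a request of depth $d_h$ in Lemma 2. Let $A'\subseteq\bigcup_hA_h$ be such that, for each $h$, the labels of $A'\cap A_h$ lie in cells of depth $d_h$ of total length at most $\lambda$. Let $z\ge z_0$ and $\Lambda\ge150gt/\varepsilon^3$. Then $A'$ has load at most $(1+4\varepsilon)\lambda z$ for the windows $[r_j,r_j+G_j]$, where*
$$G_j=\frac{z_0F_j+\Lambda2^{d_h}p_j}z\qquad(j\in A_h).$$

*Proof.* By Lemma 1(b), we may assume $z=z_0$. A job of $A_h$ whose window lies in $I$ belongs to $A_h(I,q_h)$ with $q_h=z_0|I|/(\Lambda2^{d_h})$. The $g$ requests together perform work at most $z_0|I|$ during $I$. Summing Lemma 2 over all $h$ and at most $\lambda2^{d_h}$ cells for each gives volume at most
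$$\big((1+\varepsilon)^2+\varepsilon\big)\lambda z_0|I|\le(1+4\varepsilon)\lambda z_0|I|.\qquad∎$$

**Proof of part (a).** Let $\varepsilon\le1/4$ and $e=\lceil\log_2(M/\varepsilon^2)\rceil$. For each level $\ell$ that occurs, retain a slowest full plan and make it a request of depth $\ell+e$. Apply Lemma 2 with $t=1$, and form the bags from the sand intervals for general speeds.

Given $s$, assign the bags as in Fact 1, and let $\ell$ be the level of its full plan. Every sand interval has length at least $\varepsilon/M$, so covering it by cells enlarges it by a factor of at most $1+2\varepsilon$. On machine $i$, Lemma 3 therefore applies to the retained plan of level $\ell$ with
$$z=S,\qquad\Lambda=150/\varepsilon^3,\qquad\lambda=(1+2\varepsilon)^2\beta_Ms_i/S .$$
The load is at most $(\beta_M+O(\varepsilon))s_i$. Since $2^\ell/S\le2/u$, the cost is at most
$$\|G\|\le\frac{2^\ell(1+\Lambda2^e)}S=O(M/\varepsilon^5)\,\mathrm{OPT}(s).$$
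Rescaling $\varepsilon$ proves the claim. ∎

**Proof of part (b).** Let $Q=M^{1/k}$, $L=\lceil\log_2M\rceil$, and $B=\lfloor M/k\rfloor$. Since $B\ge k$, we have $M\le(k+1)B$.

*Plans.* For a speed vector $s$ and $h\in[k]$, put $\delta_h=uQ^{-h}$. Call $h$ *restricted* for $s$ if $\delta_h\ge2S/B$. The index $k$ is never restricted, because $\delta_k\le S/M$.

For restricted $h$, let $Z_h$ be the total speed of the machines with $s_i\ge\delta_h/2$, and consider $A=\{j:p_j\ge\delta_hF_j^*\}$. The optimum performs at least half of each job of $A$ on these machines. Hence $A$ has load at most $2Z_h$ for the windows $[r_j,r_j+F_j^*]$.

This gives a plan of speed $2Z_h$ and level $\lceil\log_2(2Z_h/u)\rceil$, to which we assign *index* $h$. Its level lies in $[L]$, since $2\le2Z_h/u\le2S/\delta_h\le M$. The omitted jobs satisfy
$$\|p|_{J\setminus A}\|\le\delta_h\|F^*\|=Q^{-h}.$$
Full plans have index $k$. For each pair of an index and a level that occurs in the finite family, retain a slowest plan.

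*Phase I.* Let $D_0=J$. For $h\in[k]$, let $D_h$ be the set of jobs omitted by some retained plan of index at least $h$. Then $D_0\supseteq\dots\supseteq D_k=\emptyset$. The jobs of *type* $h$ are $J_h=D_{h-1}\setminus D_h$. They belong to every retained plan of index at least $h$. By the triangle inequality,
$$\|p|_{J_h}\|\le kL\,Q^{1-h}.\tag{2}$$

Put $e_h=\lceil\log_2(12k^2Q^h)\rceil$. For each retained plan, of level $\ell$, and each $h$ up to its index, make the restriction to $J_h$ a request of depth $\ell+e_h$. A job lies in at most $k$ requests of each depth. Apply Lemma 2 with $t=k$ and $\varepsilon=1/(80k)$.

For $h\in[k]$ and $r\in[B]$, bag $(h,r)$ contains the jobs of type $h$ with labels in $[(r-1)/B,r/B)$. This uses $kB\le M$ bags.

*Phase II.* Given $s$, we divide the types into groups and associate a speed $z$ with each group. Within a group, a machine receives the same interval of labels from every type. We denote its length by $\lambda_0$.

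The unrestricted types form one group, with $z=S$. Machine $i$ receives at most $\lfloor(M+B)s_i/S\rfloor$ consecutive bags of each type. These bounds sum to at least $B$, so all bags are placed, and
$$\lambda_0z\le(k+2)s_i .$$
A machine that receives a bag of type $h$ has $s_i\ge S/((k+2)B)\ge\delta_h/(6k)$.

The restricted types are grouped by the largest power of two $Y\le Z_h$. For a group with largest type $h'$, put $z=2Z_{h'}\le4Y$. Represent the machines, fastest first, by consecutive left-open segments of $(0,S]$ of lengths $s_i$. Assign bag $(h,r)$ to the machine whose segment contains $Y/2+rY/(2B)$. This point is at most $Z_h$, so the machine has $s_i\ge\delta_h/2\ge S/B$.

If the segment of machine $i$ overlaps $(Y/2,Y]$ in length $o_Y$, then $\lambda_0\le2o_Y/Y+1/B$. We have $\sum_Yo_Y\le s_i$ and $\sum_YY\le2S$. The restricted groups that use machine $i$ therefore satisfy
$$\sum\lambda_0z\le\sum_Y(8o_Y+4Y/B)\le16s_i .$$

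*Speed-up.* For each group, use the retained plan whose index is the largest type in the group and whose level is $\ell=\lceil\log_2(z/u)\rceil$. It exists and has speed at most $z$, because $s$ itself supplies a plan of speed $z$ with this index and level.

Covering a label interval of type $h$ by cells adds length at most $2^{1-\ell-e_h}$. On a machine $i$ that receives this type,
$$2^{1-\ell-e_h}z\le2u\,2^{-e_h}\le\frac{\delta_h}{6k^2}\le\frac{s_i}k .$$
Apply Lemma 3 to each group with $\Lambda=150k^2/\varepsilon^3=O(k^5)$. There are at most $k$ groups, so the total load on machine $i$ is at most
$$(1+4\varepsilon)(k+2+16+1)s_i\le(k+20)s_i .$$
By Lemma 1(a), speed-up $k+20$ suffices to achieve flow times at most $G$.

*Cost.* Each group has $2^\ell/z\le2/u$. The definition of $G$ and (2) give
$$\|G\|\le\frac2u\Big(k+\Lambda\sum_{h=1}^k24k^2Q^h\cdot kLQ^{1-h}\Big)=O(k^9QL)\,\mathrm{OPT}(s).\qquad∎$$

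### B.3 Total weighted completion time (Theorem 6)

**Reduction to one group.** Let group $c$ contain the jobs with $w_j/p_j\in(2^{-c-1},2^{-c}]$. Consider a set $A$ on a unit-speed machine, with volume $P_c$ in group $c$, and put $\Gamma=\sum_c2^{-c}P_c^2$. Ordering by non-increasing $w_j/p_j$ is optimal (Smith's rule), and its cost lies between one half of and all of
$$\sum_{j,j'\in A}p_jp_{j'}\min\{w_j/p_j,\ w_{j'}/p_{j'}\}.$$
The cost is thus at least $\Gamma/4$. It is at most
$$\sum_{c,c'}2^{-|c-c'|/2}\,(2^{-c/2}P_c)(2^{-c'/2}P_{c'})\le6\Gamma .$$
It therefore suffices to show, for a single group, that the algorithm's machine volumes $y_i$ minimize $\sum_iy_i^2/s_i$ up to a constant factor. All sums range over the available machines. Let $X^*$ be the minimum, attained by volumes $y_i^*$.

Number the jobs of the group so that $p_1\ge p_2\ge\cdots$, and pad the sequence with zeros. Let $\tau_1\le\tau_2\le\cdots$ be the slot values, with ties broken as in the algorithm. The *slot schedule* puts job $r$ on the machine of slot $r$. Denote its volumes by $\tilde y_i$, and put $\tilde X=\sum_i\tilde y_i^2/s_i$.

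**The bags lose a constant factor.** We compare the numbers of jobs from $1,\dots,r$ on machine $i$. For $r\le M$, the algorithm and the slot schedule agree.

Let $r>M$, and suppose that machine $i$ receives a bag. Counting slots gives $\tau_M\le2M/S$ and $r\le\tau_rS$. The algorithm's count is at most $\lceil r/M\rceil\tau_Ms_i\le4\tau_rs_i$. The slot schedule's count is at least $\max\{1,\tau_rs_i-1\}\ge\tau_rs_i/2$. Summing over $r$ with weights $p_r-p_{r+1}$, as in the layer decomposition of [4], gives $y_i\le8\tilde y_i$.

**The slot schedule loses a constant factor.** Let $\varphi(\tau)=p_r$ for $\tau\in[\tau_r,\tau_{r+1})$, and let $g(\tau)=\int_\tau^\infty\varphi$. The function $\varphi$ is non-increasing, and the slots of machine $i$ are $1/s_i$ apart. This gives three estimates:

- If job $r$ is on machine $i$, the higher-numbered jobs on that machine have volume at most $s_ig(\tau_r)$.
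- For every machine $i$, we have $g(1/s_i)\le\tilde y_i/s_i$.
- For all $r$ and $i$, we have $g(\tau_r)\le p_r/s_i+g(1/s_i)$.

The machine $i$ of slot $r$ has $1/s_i\le\tau_r$. Expanding the squares and using the first estimate yields
$$\tilde X\le\sum_rp_r^2\tau_r+2\sum_rp_rg(\tau_r).$$

A machine with job sizes $q_1\ge q_2\ge\cdots$ has squared volume at least $\sum_aa\,q_a^2$. By rearrangement, $\sum_rp_r^2\tau_r\le X^*$. For the second sum, apply the third estimate with the optimal machine of job $r$, followed by the second estimate and Cauchy–Schwarz:
$$\sum_rp_rg(\tau_r)\le X^*+\sum_i\frac{y_i^*\tilde y_i}{s_i}\le X^*+\sqrt{X^*\tilde X}.$$
Hence $\tilde X\le3X^*+2\sqrt{X^*\tilde X}$, which implies $\tilde X\le9X^*$. Together with $y_i\le8\tilde y_i$, this proves the theorem. ∎
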